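\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem*{question*}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Counting detected orbits with a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a real or complex reductive algebraic group acting linearly on $V$, with maximal compact subgroup $K$ and moment map $m:V\to\g$. Let $H$ be a compatible reductive subgroup and put $K_H=K\cap H$. Following Jablonski \cite{J}, we say that $G$ is $H$-detected along an $H$-stable set $W\subset V$ if $m(W)\subset\h$. We are concerned with the following problem.

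\begin{question*} What is the set of $H$-orbits in which a given $G$-orbit meets $W$?\end{question*}

The main theorem of \cite{J} asserts that this set is finite when $W$ is a smooth subvariety, the components of $G\cdot v\cap W$ being orbits of the identity component $H_0$. It does not say how many orbits there are or how they are related. Moreover, although it is stated for both fields, it fails over $\R$ (Example \ref{ex:real}). We answer the question exactly, over both fields and for arbitrary subsets $W$.\\

\noindent\textbf{Theorem \ref{thm:main}.} \textit{Every $G$-orbit contains a vector $v$ with the following property. For every compatible subgroup $H$ and every set $W$ along which $G$ is $H$-detected, inclusion induces a homeomorphism}
$$K_H\backslash(K\cdot v\cap W)\ \longrightarrow\ H\backslash(G\cdot v\cap W).$$

A single $K$-orbit thus serves for all $H$ and $W$ at once. If the $G$-orbit contains a zero of $m$, or a critical point of $\|m\|^2$ on $\mathbb PV$, then $v$ may be taken to be that point. In this case the theorem contains the uniqueness theorems of Kempf--Ness, Ness and Richardson--Slodowy \cite{KN,Ne,RS}. The main difficulty lies with the remaining orbits, where the gradient flow of $\|m\|^2$ has no limit in the orbit.

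We also settle when the set of orbits is finite. Over $\C$ it is finite for every subvariety, singular or not, and we give a sharp bound (Theorem \ref{thm:complex}). Over $\R$ we determine the pairs $(G,H)$ for which it is finite for all linear subspaces (Theorem \ref{thm:real}). The later work on detection known to us \cite{J3,FC} applies the results of \cite{J} without strengthening them. An application to nilgeometry is the following.\\

\noindent\textbf{Theorem \ref{thm:ricci}.} \textit{Every nilpotent Lie algebra has an inner product which lies, up to automorphism, in every complete totally geodesic family of left-invariant metrics preserved by the Ricci flow.}\\

We close with tuples in the adjoint representation (Section \ref{sec:adjoint}). There the main theorem gives a metric refinement of the theorem of Andr\'e, Kahn and O'Sullivan on the conjugacy of minimal reductive overgroups.

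\section{Preliminaries}\label{sec:prelim}

An algebraic group will mean the group of real points of a linear algebraic group over $\R$. Complex groups are included by restriction of scalars.

\subsection*{Cartan decompositions}

By \cite{Mo}, we may assume that $G\subset GL(E)$, with $E$ Euclidean, is closed under the transpose $g\mapsto g^t$. An algebraic subgroup $H\subset G$ is \textit{compatible} if $H^t=H$. Every reductive algebraic subgroup of $G$ is conjugate to a compatible one \cite{Mo}. Write $K_H=H\cap O(E)$ and let $\p_H$ be the set of symmetric elements of $\h$. Each element of $H$ is uniquely of the form $ke^X$ with $k\in K_H$ and $X\in\p_H$. For $H=G$ we write $K$ and $\g=\lk\oplus\p$. Any intersection of compatible subgroups is compatible, and its Lie algebra is the intersection of their Lie algebras.

Representations are rational and carry an inner product for which $g^t$ acts as the transpose of $g$. Such inner products always exist \cite{RS}. We fix one on $\g$ for the adjoint representation, with $\lk\perp\p$, so that
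\begin{equation}\label{eq:ad}\la[X,Y],Z\ra=\la Y,[X^t,Z]\ra.\end{equation}
This is no less general than \cite{J}. Indeed, the moment map depends only on the inner product on $\p$, and an $\Ad K$-invariant inner product on $\p$ is a multiple of the Killing form on each noncompact simple ideal, so it extends to one satisfying \eqref{eq:ad}. When we speak of the complex case, $G$, $H$ and $V$ are complex and the inner products are real parts of Hermitian ones.

We will use that a compatible subgroup $H$ is the stabilizer of a vector in some representation of $G$. By Chevalley's theorem $H$ is the stabilizer of a line, and since $H^t=H$ it is also the stabilizer of the orthogonal projection onto that line.

The symmetric space $G/K$, with base point $o$, is nonpositively curved. Put $\delta(g)=d(o,go)$, so that $\delta(ke^X)=|X|$. The function $\delta$ is proper and $K$-bi-invariant.

For $A\in\p$, let $V_c$ and $\g_c$ be the $c$-eigenspaces of $A$ and $\ad A$. Distinct eigenspaces are orthogonal, and $\g_c V_d\subset V_{c+d}$. For an $\ad A$-stable subspace $\q\subset\g$, write $\q_c=\q\cap\g_c$ and $\q_+=\bigoplus_{c>0}\q_c$. We have
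\begin{equation}\label{eq:iwasawa}
U_A:=\{u\in G \mid e^{-tA}ue^{tA}\to1\text{ as }t\to\infty\}=\exp\g_+,\qquad G=K\,U_A\,Z_G(A),
\end{equation}
the last equality by the Iwasawa decomposition.

\subsection*{Moment maps}

The moment map $m:V\to\p$ is defined by $\la m(v),X\ra=2\la Xv,v\ra$ for $X\in\g$. It is $K$-equivariant, and the moment map $m_H$ of a compatible subgroup is the orthogonal projection of $m$ to $\h$. A vector $v$ is \textit{distinguished} if $m(v)v\in\R v$. For $v\neq0$ this says that $[v]$ is a critical point of $\|m\|^2$ on $\mathbb PV$. An orbit is distinguished if it contains such a vector. We need the following result of \cite{KN,RS}; see also \cite[Theorem 1.1]{BL}.

\begin{thm}\label{thm:GIT} An orbit $G\cdot v$ is closed if and only if it meets $m^{-1}(0)$. For every $v\in V$ there is $A\in\p$ such that $\lim_{t\to\infty}e^{-tA}v$ exists and has a closed orbit.\end{thm}

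\subsection*{Detection and core vectors}

\begin{defin} A compatible subgroup $H$ detects $v\in V$ if $m(H\cdot v)\subset\h$. We denote by $L(v)$ the intersection of all compatible subgroups which detect $v$. We call $v$ a core vector if $L(lv)=L(v)$ for all $l\in L(v)$.\end{defin}

So $G$ is $H$-detected along $W$ exactly when $W$ is a union of $H$-orbits of vectors detected by $H$. The group $G$ detects every vector, and $L(v)$ is the smallest compatible subgroup detecting $v$. It follows that
$$L(kv)=kL(v)k^{-1}\quad(k\in K),\qquad L(lv)\subset L(v)\quad(l\in L(v)).$$
In particular, if $v$ is a core vector then so is every point of $K\cdot v$. If $H$ detects $v$, then $m_H=m$ on $H\cdot v$. Hence $L(v)$, and the property of being a core vector, are the same whether computed in $G$ or in $H$.

\begin{lemma}\label{lem:core} Every $G$-orbit contains a core vector. Every distinguished vector is a core vector.\end{lemma}

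\begin{proof} Algebraic subgroups satisfy the descending chain condition, so we can choose $v$ in the orbit with $L(v)$ minimal under inclusion. This $v$ is a core vector.

If $v$ is distinguished, the Zariski closure $T$ of $\exp(\R\, m(v))$ is compatible and preserves $\R v$. Since $m(\lambda v)=\lambda^2m(v)$, the group $T$ detects $v$. Thus $L(v)\cdot v\subset\R^*v$, and $L(\lambda v)=L(v)$ for $\lambda\ne0$.\end{proof}

\section{Orbits Meeting a Detected Set}\label{sec:main}

Throughout this section $H$ is a compatible subgroup of $G$.

\begin{thm}\label{thm:main} Let $v$ be a core vector and let $W\subset V$ be any set along which $G$ is $H$-detected. Then $G\cdot v\cap W=H\cdot(K\cdot v\cap W)$, and inclusion induces a homeomorphism
$$K_H\backslash(K\cdot v\cap W)\longrightarrow H\backslash(G\cdot v\cap W).$$
In particular, $H\backslash(G\cdot v\cap W)$ is Hausdorff, and it is compact if $W$ is closed.\end{thm}

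\textit{Remarks.} (1) Only core vectors have this property for all $H$ and $W$. If $v'$ has it and $v\in G\cdot v'$ is a core vector, then $K\cdot v'$ meets $L(v)\cdot v$, which consists of core vectors. By the theorem, the core vectors of $G\cdot v$ therefore form the set $KL(v)\cdot v$. For distinguished $v$ this gives the known uniqueness of distinguished points up to $K$ and scaling \cite{Ne,J2}.

(2) The first assertion holds for any algebraic subgroup $H$ which preserves $W$ and satisfies $m(W)\subset\h$, compatible or not. Since $m$ takes symmetric values, one can apply the theorem to $H\cap H^t$.

\begin{thm}\label{thm:complex} In the complex case, let $G$ be $H$-detected along a locally closed complex subvariety $W$ with $r$ irreducible components. For every $v\in V$, the connected components of $G\cdot v\cap W$ are $H_0$-orbits, and there are at most $r\cdot\deg\overline{G\cdot v}$ of them. For all $r\ge1$ and $n\geq2$ this bound is attained with $\deg\overline{G\cdot v}=n$.\end{thm}

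\begin{thm}\label{thm:real} The following conditions on the pair $(G,H)$ are equivalent.
\begin{enumerate}
\item[(a)] For every representation $V$, every real linear subspace $W$ along which $G$ is $H$-detected, and every $v\in V$, the set $G\cdot v\cap W$ is a finite union of $H$-orbits.
\item[(b)] The centralizer of $\p_H$ in $\lk$ is contained in $\h$.
\end{enumerate}
When they hold, the components of $G\cdot v\cap W$ are $H_0$-orbits.\end{thm}

\begin{cor}\label{cor:proj} Let $\mathbb F=\R$ or $\C$ be the field of scalars, and let $G$ be $H$-detected along a cone $W$. If $v\neq0$ is a core vector for $G\times\mathbb F^*$, then $K_H\backslash(K\cdot[v]\cap\mathbb PW)\to H\backslash(G\cdot[v]\cap\mathbb PW)$ is a homeomorphism. If $W$ is a complex variety as in Theorem \ref{thm:complex}, then $G\cdot[v]\cap\mathbb PW$ has finitely many components, and they are $H_0$-orbits.\end{cor}

\begin{cor}\label{cor:dist} Suppose that $H$ detects $w$. Then $G\cdot w$ is distinguished if and only if $H\cdot w$ is distinguished, and $G\cdot w$ is closed if and only if $H\cdot w$ is closed.\end{cor}

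Corollary \ref{cor:dist} is \cite[Corollaries 2.4 and 2.9]{J} without the closed smooth subvariety. We deduce the corollaries first.

\begin{proof}[Proof of the corollaries] The group $G\times\mathbb F^*$ is $(H\times\mathbb F^*)$-detected along the cone $W$. Applying Theorems \ref{thm:main} and \ref{thm:complex} to this pair and dividing by the scalars gives Corollary \ref{cor:proj}.

For Corollary \ref{cor:dist}, recall that $m_H=m$ on $H\cdot w$. So an $H$-distinguished point of $H\cdot w$ is $G$-distinguished. Conversely, a distinguished $v\in G\cdot w$ is a core vector, so Theorem \ref{thm:main} with $W=H\cdot w$ shows that $H\cdot w$ meets $K\cdot v$. All points of $K\cdot v$ are distinguished. The same argument applies to zeros of $m$, and Theorem \ref{thm:GIT} gives the statement on closed orbits.\end{proof}

We turn to Theorem \ref{thm:main}. The plan is to put an element carrying one detected vector to another into a normal form, and then to show that the noncompact factor of the normal form fixes the vector. Both steps rest on the same elementary fact.

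\begin{lemma}\label{lem:ode} Let $S$ be a symmetric operator on a Euclidean space, let $b$ be a vector, and let $x(s)$ solve $x'=Sx+b$. If $\la Sx,x\ra=\la b,x\ra=0$ at both $s=0$ and $s=1$, then $x$ is constant.\end{lemma}

\begin{proof} The function $\frac12\la Sx,x\ra+\la b,x\ra$ has derivative $|x'|^2$ and vanishes at $s=0$ and $s=1$.\end{proof}

\begin{prop}\label{prop:normal} Let $H_1,H_2$ be compatible subgroups and let $g\in G$. There is $k\in K$ with the following property. Put $\h_2'=\Ad(k^{-1})\h_2$ and $\q=(\h_1+\h_2')^\perp$. Then there are $A\in\p\cap\h_1\cap\h_2'$ and, for the grading defined by $A$, elements $X\in\p\cap\q_0$ and $N\in\q_+$ such that
$$g\in H_2\,k\,e^{X+N}H_1,\qquad ke^X\in\overline{H_2gH_1},\qquad|X|\le\delta(g).$$\end{prop}

\textit{Remark.} For $H_2=K$ this is Mostow's decomposition $G=K\exp(\p\cap\h_1^\perp)H_1$ \cite{Mo2}. For two symmetric subgroups, double cosets were described by Matsuki, and by Miebach \cite{Mi} using gradient maps. The idea of comparing reductive subgroups by passing to a closed orbit also occurs in \cite{OS}.

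\begin{proof} \textit{Step 1: the choice of $k$, $X$ and $A$.} Let $M=H_2\times H_1$ act on $G$ by $(h_2,h_1)\cdot y=h_2yh_1^{-1}$. The map $y\mapsto(y,y^{-1})$ embeds $G$ as a closed invariant subset of the $M$-module $\operatorname{End}(E)^2$. By Theorem \ref{thm:GIT} there is $\mathbf A=(A_2,A_1)\in\p_{H_2}\times\p_{H_1}$ such that $g'=\lim_{t\to\infty}e^{-t\mathbf A}\cdot g$ exists in $G$ and $M\cdot g'$ is closed. The point $g'$ is fixed by $e^{t\mathbf A}$.

For $y\in G$, the function $\delta(e^{-t\mathbf A}\cdot y)=d(e^{tA_2}o,ye^{tA_1}o)$ is the distance between two geodesics, so it is convex in $t$. If it is bounded as $t\to\infty$, it is nonincreasing. Thus
\begin{equation}\label{eq:decrease}\delta\big(\lim_{t\to\infty}e^{-t\mathbf A}\cdot y\big)\le\delta(y)\quad\text{whenever the limit exists.}\end{equation}

As $\delta$ is proper, it attains its minimum on $M\cdot g'$. By \eqref{eq:iwasawa} for $M$, and since $\delta$ is $K_M$-invariant, the minimum is attained at a point $uz\cdot g'$ with $u\in U_{\mathbf A}$ and $z\in Z_M(\mathbf A)$. We have $e^{-t\mathbf A}uz\cdot g'\to z\cdot g'$, so by \eqref{eq:decrease} it is also attained at $z\cdot g'$. Write $z\cdot g'=ke^X$. Then $ke^X\in\overline{H_2gH_1}$ and $|X|\le\delta(g')\le\delta(g)$.

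Now replace $g$ by $k^{-1}(z\cdot g)$, $H_2$ by $k^{-1}H_2k$, and $A_2$ by $\Ad(k^{-1})A_2$. We then have $k=1$ and $e^{-tA_2}ge^{tA_1}\to e^X$, and $e^X$ minimizes $\delta$ on $H_2e^XH_1$. For $B\in\p$, the derivatives at $s=0$ of $\frac12\delta(e^{sB}e^X)^2$ and $\frac12\delta(e^Xe^{sB})^2$ both equal $\la B,X\ra$, by the first variation formula. Hence $X\in\q$.

Since $e^X$ is fixed by $e^{t\mathbf A}$, we have $A_2=e^XA_1e^{-X}$. Transposing gives $A_2=e^{-X}A_1e^X$. So $A_1$ commutes with $e^{2X}$, hence with $X$, and $A_1=A_2$. Call this element $A$. Then $\h_1$, $\h_2$ and $\q$ are $\ad A$-stable, $X\in\q_0$, and $g\in e^XU_A$.

\textit{Step 2: a surjectivity statement.} Let $a=\ad X$, a symmetric operator preserving each $\g_c$. We claim that
$$\Phi:(\h_1)_c\times(\h_2)_c\times\q_c\to\g_c,\qquad\Phi(B_1,B_2,C)=B_1+e^{-a}B_2+\int_0^1e^{-sa}C\,ds,$$
is onto. Let $R\in\g_c$ be orthogonal to the image and put $R(s)=e^{-sa}R\in\g_c$. Then $R(0)\perp\h_1$, $R(1)\perp\h_2$, and $\int_0^1R(s)\,ds\perp\q$. So $\int_0^1R(s)\,ds=D_2-D_1$ with $D_i\in\h_i$. Put $D(s)=D_1+\int_0^sR$. The vector $b=R(s)+aD(s)$ does not depend on $s$, and $D'=-aD+b$.

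By \eqref{eq:ad} and $X\in\q$, we have $\la aD_i,D_i\ra=-\la X,[D_i^t,D_i]\ra=0$. Evaluating $b$ at $s=0$ and $s=1$ then gives $\la b,D_1\ra=\la R(0),D_1\ra=0$ and $\la b,D_2\ra=\la R(1),D_2\ra=0$. By Lemma \ref{lem:ode}, $D$ is constant. Thus $R=0$, proving the claim.

\textit{Step 3: the choice of $N$.} Let $c_1<\dots<c_n$ be the positive eigenvalues of $\ad A$. Put $U_j=\exp\bigoplus_{c\ge c_j}\g_c$ and $U_{n+1}=\{1\}$. These are normal subgroups of $P=Z_G(A)U_A$. We show by induction on $j$ that $H_2gH_1$ meets $e^{X+N}U_j$ for some $N\in\q_+$. For $j=1$ take $N=0$.

Suppose that $y\in H_2gH_1$ lies in $e^{X+N}e^YU_{j+1}$, where $Y\in\g_c$ and $c=c_j$. In the Lie algebra of $P/U_{j+1}$, the image of $\g_c$ is an abelian ideal on which $X+N$ acts as $a$. Therefore
$$e^{B_2}\,e^{X+N+C}\,e^{B_1}\equiv e^{X+N}\exp\Phi(B_1,B_2,C)\pmod{U_{j+1}}.$$
By Step 2 we can solve $\Phi(B_1,B_2,C)=Y$. Then $e^{-B_2}ye^{-B_1}\in e^{X+N+C}U_{j+1}$, which completes the induction. The case $j=n+1$ is the proposition.\end{proof}

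\begin{prop}\label{prop:rigid} Let $A\in\p$ and let $\q\subset\g$ be an $\ad A$-stable subspace. Let $\xi=X+N$ with $X\in\p\cap\q_0$ and $N\in\q_+$, and let $w\in V$. If $m(e^{tA}w)$ and $m(e^{tA}e^\xi w)$ are orthogonal to $\q$ for all $t\in\R$, then $\xi w=0$.\end{prop}

\begin{proof} Let $y$ be either $w$ or $e^\xi w$, with components $y_d\in V_d$. For $Y\in\q_c$ we have
$$0=\la Ye^{tA}y,e^{tA}y\ra=\sum_de^{(2d-c)t}\la Yy_{d-c},y_d\ra\qquad\text{for all }t.$$
The exponents are distinct, so
\begin{equation}\label{eq:graded}\la Yy_{d-c},y_d\ra=0\qquad\text{for all }c,\ d\text{ and }Y\in\q_c.\end{equation}

Suppose that $\xi w\ne0$, and let $d$ be least with $(\xi w)_d\ne0$. Put $w(s)=e^{s\xi}w$. Since $\xi$ does not lower degrees, $w'(s)=e^{s\xi}\xi w$ has no components of degree less than $d$. So the components of $w(s)$ of degree less than $d$ are constant. Writing $N=\sum_{c>0}N_c$, we see that $x(s)=w(s)_d$ satisfies
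$$x'=Xx+b,\qquad\text{where } b=\sum_{c>0}N_c\,w(s)_{d-c}\ \text{ is independent of }s.$$
By \eqref{eq:graded}, $\la Xx,x\ra=\la b,x\ra=0$ at $s=0$ and $s=1$. Lemma \ref{lem:ode} gives $(\xi w)_d=x'(0)=0$, a contradiction.\end{proof}

\begin{prop}\label{prop:pair} Suppose that $H_i$ detects $w_i$ for $i=1,2$, and that $w_2=gw_1$. Then $kH_1\cdot w_1$ meets $H_2\cdot w_2$, where $k\in K$ is given by Proposition \ref{prop:normal}.\end{prop}

\begin{proof} Write $g=h_2ke^\xi h_1$ with $\xi=X+N$. The vector $w=h_1w_1$ is detected by $H_1$, and $e^\xi w=k^{-1}h_2^{-1}w_2$ is detected by $k^{-1}H_2k$. Both groups contain $e^{tA}$, and both Lie algebras are orthogonal to $\q$. By Proposition \ref{prop:rigid}, $e^\xi w=w$. That is, $kh_1w_1=h_2^{-1}w_2$.\end{proof}

Proposition \ref{prop:pair} will give surjectivity in Theorem \ref{thm:main}. For injectivity we need one more lemma.

\begin{lemma}\label{lem:inj} If $x$ is a core vector and $L=L(x)$, then $K\cdot x\cap L\cdot x=K_L\cdot x$.\end{lemma}

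\begin{proof} Consider the algebraic group $\widehat L=\{g\in G\mid gLg^{-1}=L,\ g^tg\in L\}$. If $ke^Y\in\widehat L$, then $e^{2Y}\in L$, so $Y\in\p_L$. Hence $\widehat L=N_K(L)\exp\p_L$, and $\widehat L/L$ is compact.

Suppose that $kx=lx$ with $k\in K$ and $l\in L$. Then $kLk^{-1}=L(kx)=L(lx)=L$. So $\sigma=k^{-1}l$ lies in the stabilizer $\widehat L_x$. Let $\sigma=\sigma_e\sigma_h\sigma_u$ be its real Jordan decomposition into elliptic, hyperbolic and unipotent parts. All three lie in the algebraic group $\widehat L_x$. A rational representation of $\widehat L$ with kernel $L$ has compact image, so it kills hyperbolic and unipotent elements. Thus $\sigma_h\sigma_u\in L_x$.

The element $\sigma_e$ lies in a compact subgroup of $\widehat L$, so it fixes a point of the totally geodesic submanifold $\exp(\p_L)o$. Hence $\epsilon=p\sigma_ep^{-1}\in K$ for some $p\in L$. The centralizer $Z_G(\epsilon)$ is compatible. It detects $px$, because $\epsilon$ fixes every point of $Z_G(\epsilon)\cdot px$ and $m$ is $K$-equivariant. Therefore $L=L(px)\subset Z_G(\epsilon)$. In particular $p$ commutes with $\epsilon$, and so $\sigma_e=\epsilon\in K$.

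Finally, the element $l(\sigma_h\sigma_u)^{-1}=k\sigma_e$ lies in $L\cap K=K_L$ and sends $x$ to $lx$.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] \textit{Surjectivity.} Let $w=gv\in W$. Apply Proposition \ref{prop:pair} with $H_1=L(v)$ and $H_2=H$. It gives $klv\in H\cdot w$ with $k\in K$ and $l\in L(v)$. So $H$ detects $klv$. As $v$ is a core vector,
$$kL(v)k^{-1}=kL(lv)k^{-1}=L(klv)\subset H.$$
Therefore
\begin{equation}\label{eq:kv}kv=(kl^{-1}k^{-1})\,klv\in H\cdot w.\end{equation}

\textit{Injectivity.} Let $x,y\in K\cdot v\cap W$ lie on the same $H$-orbit. They are core vectors for $G$ detected by $H$, so they are core vectors for $H$. Put $L=L(x)\subset H$. Apply surjectivity to the group $H$, its subgroup $L$, the core vector $y$ and the set $L\cdot x$. We obtain $l\in L$ with $lx\in K_H\cdot y\subset K\cdot x$. By Lemma \ref{lem:inj}, $lx\in K_L\cdot x$. Hence $y\in K_H\cdot x$.

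\textit{Continuity of the inverse.} Let $\psi:G\cdot v\cap W\to K_H\backslash(K\cdot v\cap W)$ be the $H$-invariant map defined by the inverse bijection. We must show that $w_n\to w$ in $G\cdot v\cap W$ implies $\psi(w_n)\to\psi(w)$. Translating by $H$, we may assume $w\in K\cdot v$. Then $w$ is a core vector and $L(w)\subset H$. Orbits are locally closed, so $w_n=g_nw$ with $g_n\to1$.

Apply \eqref{eq:kv} with $w$, $w_n$, $g_n$ in place of $v$, $w$, $g$. Together with Proposition \ref{prop:normal}, it gives $k_n\in K$ and $X_n\in\p$ such that
$$k_nw\in H\cdot w_n,\qquad k_ne^{X_n}\in\overline{Hg_nH},\qquad|X_n|\le\delta(g_n)\to0.$$
Choose a vector $u$, in some representation, whose stabilizer is $H$. Since $H^t=H$, the function $\tau(g)=\la gu,u\ra$ is $H$-bi-invariant. So $\tau(k_ne^{X_n})=\tau(g_n)\to|u|^2$. Every limit point $k$ of $(k_n)$ thus satisfies $\la ku,u\ra=|u|^2$, which forces $ku=u$ and $k\in K_H$. It follows that $\psi(w_n)=K_H\cdot k_nw$ converges to $K_H\cdot w=\psi(w)$.\end{proof}

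\subsection*{Complex subvarieties}

For the rest of this section $\q=\h^\perp$. The next lemma is Richardson's tangent space argument \cite{Ri}, which is also the basis of \cite{J}. To remove the smoothness hypothesis we will apply it to linear spans.

\begin{lemma}\label{lem:tangent} Let $F\subset V$ be an $H_0$-stable real subspace with $\q F\perp F$. Then $G\cdot v\cap F$ has finitely many connected components, and they are $H_0$-orbits.\end{lemma}

\begin{proof} Let $y\in G\cdot v\cap F$. Since $\h y\subset F$ and $\q y\perp F$, we have $\g y\cap F=\h y$. So the differential at $y$ of the projection $G\cdot v\to V/F$ has kernel $\h y$. By the implicit function theorem, a neighborhood of $y$ in $G\cdot v\cap F$ lies in a manifold of dimension $\dim H_0\cdot y$. Hence $H_0\cdot y$ is open in $G\cdot v\cap F$. The $H_0$-orbits are therefore the components, and a semialgebraic set has finitely many components.\end{proof}

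\begin{proof}[Proof of Theorem \ref{thm:complex}] Let $W_j$ be an irreducible component of $W$ and let $F_j$ be its complex span. Both are $H_0$-stable. Write $(\cdot,\cdot)$ for the Hermitian product. As $\q$ is a complex subspace, $(Yw,w)=0$ for all $Y\in\q$ and $w\in W_j$.

Let $\phi$ be a holomorphic parametrization, by a ball, of an open set of smooth points of $W_j$. The function $(Y\phi(z),\phi(z'))$ is holomorphic in $z$, antiholomorphic in $z'$, and zero for $z=z'$. Hence it vanishes identically. The image of $\phi$ is Zariski dense in $W_j$, so it spans $F_j$. We conclude that
\begin{equation}\label{eq:span}\q F_j\perp F_j.\end{equation}

By Lemma \ref{lem:tangent}, each $H_0$-orbit in $G\cdot v\cap F_j$ is open and closed in that set. Since $G\cdot v$ is open in its closure, the closures of these orbits are distinct irreducible components of $\overline{G\cdot v}\cap F_j$. By B\'ezout's inequality \cite[Example 8.4.2]{Fu}, there are at most $\deg\overline{G\cdot v}$ such components. So $G\cdot v\cap W$ is a union of at most $r\cdot\deg\overline{G\cdot v}$ orbits of $H_0$. Each is connected and closed in $G\cdot v$, so they are the components.

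For sharpness, let $G=\C^*$ act on $\C^2$ by $t(x,y)=(tx,t^{1-n}y)$, and let $H$ be trivial. The moment map is a multiple of $|x|^2-(n-1)|y|^2$, so it vanishes at $v=(\sqrt{n-1},1)$. The orbit of $v$ is a curve $x^{n-1}y=\mathrm{const}$ of degree $n$. Choose $t_1,\dots,t_r$ on the unit circle with distinct $n$-th powers, and let $W$ be the union of the lines through the points $t_j\cdot v$. Then $m(W)=0$, and $t\cdot v\in W$ exactly when $t^n=t_j^n$ for some $j$. This gives $rn$ points.\end{proof}

\subsection*{Two questions on closed orbits}

Both questions raised in \cite{J} have negative answers. Question 2.11 there asks whether a detected $H$-orbit inside a closed $G$-orbit can fail to be closed. Corollary \ref{cor:dist} rules this out.

Question 2.10 asks whether, when $G\cdot v$ and $H\cdot v$ are closed, the inner products can be chosen so that $H$ detects $v$. Take $G=SL_2(\C)$, the diagonal subgroup $H$, and $v=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ in $V=\mathfrak{sl}_2(\C)$. Both orbits are closed, and $H\cdot v$ spans $V$. If $H$ detected $v$, then by \eqref{eq:span} the nonzero space $\q$ would act trivially on $V$, which is absurd.

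\subsection*{Finiteness for real groups}

The real case of \cite[Theorem 2.1]{J} is deduced there by complexifying. However, the complexification of a detected subvariety need not be detected, and the conclusion can fail.

\begin{example}\label{ex:real} (i) Let $G=SL_2(\R)$ act on $\g$, let $H$ be trivial, and let $W=\p$. Then $m(W)=0$, and the orbit of any nonzero $w\in W$ meets $W$ in a circle.

(ii) Let $G=GL_2(\R)$ act on $2\times2$ matrices by left multiplication, so that $m(v)=2vv^t$. Let $H$ be the diagonal subgroup and let $W$ be the smooth variety of invertible matrices with orthogonal rows. Then $G$ is $H$-detected along $W$. The set $W=H\cdot O(2)$ lies in one $G$-orbit, and $H\backslash W=K_H\backslash O(2)$ is a circle.\end{example}

Condition (b) of Theorem \ref{thm:real} holds in (ii), so that theorem does not extend to nonlinear $W$. It also holds for all block diagonal subgroups of $GL_n(\R)$, so the uses of finiteness in \cite[Section 3]{J} are not affected.

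\begin{proof}[Proof of Theorem \ref{thm:real}] Assume (b). For $Y\in\q$, let $\gamma(Y)\in\operatorname{End}(W)$ be $Y|_W$ followed by orthogonal projection to $W$. Detection says that $\gamma(Y)$ is skew-symmetric. In particular $\gamma$ vanishes on $\q\cap\p$. For $B\in\p_H$, both $W$ and $W^\perp$ are $B$-stable, so $\gamma([B,Y])=[B|_W,\gamma(Y)]$. The left side is skew-symmetric and the right side is symmetric. So $\gamma$ also vanishes on $[\p_H,\q]$.

Suppose that $Y\in\q$ is orthogonal to $\q\cap\p$ and to $[\p_H,\q]$. Then $Y\in\lk$, and $|[B,Y]|^2=\la Y,[B,[B,Y]]\ra=0$ for all $B\in\p_H$. By (b), $Y\in\h\cap\q=0$. Hence $\gamma=0$, that is, $\q W\perp W$. Lemma \ref{lem:tangent} gives (a) and the last assertion.

Now assume that (b) fails, and let $C$ be the identity component of the centralizer of $\p_H$ in $K$. Choose a representation $V'$ and a vector $u\in V'$ with stabilizer $H$. Let $G$ act on $V=V'\oplus V'$ by $g(x,y)=(gx,(g^t)^{-1}y)$, and put
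$$W=\{(x,x)\mid \p_H\,x=0\}.$$
This subspace is stable under $H$ and $C$, and $m(x,x)=m(x)-m(x)=0$. The group $H$ acts on $W$ through $K_H$, by isometries fixing $w=(u,u)$. As $C\not\subset H$, the connected set $C\cdot w\subset G\cdot w\cap W$ has more than one point. So the $H$-invariant function $|\,\cdot\,-w|$ takes infinitely many values on it, and (a) fails.\end{proof}

\section{Applications to Left-Invariant Metrics}\label{sec:metrics}

Let $G=GL_n(\R)$ act on $V=\wedge^2(\R^n)^*\otimes\R^n$ by change of basis. For a Lie bracket $\mu$, the metric Lie algebras $(\mu,\la g\cdot,g\cdot\ra)$ and $(g\cdot\mu,\la\cdot,\cdot\ra)$ are isomorphic. So the $K$-orbits in $G\cdot\mu$ correspond to the inner products on the Lie algebra up to automorphism. We call an inner product a \textit{core metric} if it corresponds to a core vector. Every real Lie algebra has one. In terms of the structure constants $c_{ij}^k$ of $\mu$,
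\begin{equation}\label{eq:m}\la m(\mu)e_a,e_b\ra=-4\sum_{i,j}c_{ai}^jc_{bi}^j+2\sum_{i,j}c_{ij}^ac_{ij}^b.\end{equation}
For nilpotent $\mu$, this operator is a fixed positive multiple of the Ricci operator, and $\mu$ is distinguished exactly when the metric is a nilsoliton \cite{La}. Thus nilsolitons are core metrics.

\begin{question*} What replaces the nilsoliton on a nilpotent Lie group which admits none?\end{question*}

Let $\mathcal M\cong K\backslash G$ be the symmetric space of inner products on a nilpotent Lie algebra $\mathfrak n$. The Ricci tensor is a vector field on $\mathcal M$.

\begin{thm}\label{thm:ricci} Let $q_0$ be a core metric on $\mathfrak n$. Let $\mathcal Y\subset\mathcal M$ be a nonempty, connected, complete, totally geodesic submanifold to which the Ricci tensor is everywhere tangent. Then $\mathcal Y$ contains $\varphi^*q_0$ for some automorphism $\varphi$ of $\mathfrak n$.\end{thm}

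\begin{proof} Identify $\mathfrak n$ with $(\R^n,\mu)$ so that the standard inner product lies in $\mathcal Y$. Then $\mathcal Y=\{\la e^Y\cdot,e^Y\cdot\ra\mid Y\in\mathfrak s\}$ for a Lie triple system $\mathfrak s\subset\p$. The connected Lie subgroup $S$ with Lie algebra $\mathfrak r=\mathfrak s+[\mathfrak s,\mathfrak s]$ acts transitively on $\mathcal Y$, and the tangency hypothesis reads $m(S\cdot\mu)\subset\mathfrak s$.

The Zariski closure $H$ of $S$ is compatible and still satisfies $m(H\cdot\mu)\subset\mathfrak s$. So $H$ detects $\mu$. By Theorem \ref{thm:main} and $H=K_H\exp\p_H$, there is $Y\in\p_H$ such that $e^Y\mu$ lies in the $K$-orbit corresponding to $q_0$.

The group $H$ normalizes $\mathfrak r$, so $\mathfrak r$ and its orthogonal complement in $\h$ are commuting ideals. Write $Y=Y_1+Y_2$ accordingly, with $Y_1\in\mathfrak s$ and $Y_2\in\p_H$ orthogonal to $\mathfrak s$. The function $|e^{tY_2}\mu|^2$ has derivative $\la m(e^{tY_2}\mu),Y_2\ra=0$. Its second derivative at $t=0$ is $4|Y_2\mu|^2$, so $Y_2\mu=0$. Thus $e^Y\mu=e^{Y_1}\mu$, and $\la e^{Y_1}\cdot,e^{Y_1}\cdot\ra\in\mathcal Y$ is the required metric.\end{proof}

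\textit{Remark.} The specialized change of basis theorems of \cite[Section 3]{J} locate a nilsoliton, if there is one, inside particular families $\mathcal Y$. Theorem \ref{thm:ricci} covers all such families and does not require a nilsoliton to exist.\\

A basis of a Lie algebra is \textit{nice} if for each $i,j$ there is at most one $k$ with $c_{ij}^k\ne0$, and for each $i,k$ there is at most one such $j$. Two nice bases are \textit{equivalent} if they agree up to an automorphism, reordering and rescaling. Der\'e and Gantois \cite{DG} ask for the number of equivalence classes. For nilpotent algebras it is finite by a theorem of Gorbatsevich; see \cite{DG}. The main theorem reduces the count to orthonormal bases of a single metric.

\begin{thm}\label{thm:nice} Let $q_0$ be a core metric on a real Lie algebra. Every nice basis is equivalent to a $q_0$-orthonormal one. Two $q_0$-orthonormal nice bases are equivalent if and only if they agree up to an isometric automorphism, reordering and signs. The number of equivalence classes is finite.\end{thm}

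\begin{proof} Let $\mu_0$ be the core vector given by a $q_0$-orthonormal basis. Let $H$ be the group of monomial matrices, so that $K_H$ consists of the signed permutations. Let $W\subset V$ be the set of elements whose structure constants satisfy the two niceness conditions. It is an $H$-stable finite union of coordinate subspaces, and $m(W)$ consists of diagonal matrices by \eqref{eq:m}.

The equivalence classes of nice bases correspond to $H\backslash(G\cdot\mu_0\cap W)$. The $q_0$-orthonormal nice bases, up to isometric automorphisms, correspond to the points of $K\cdot\mu_0\cap W$. Theorem \ref{thm:main} gives the first two assertions. The last follows from Theorem \ref{thm:real}, applied to the diagonal group and to each of the coordinate subspaces.\end{proof}

\section{Tuples in the Adjoint Representation}\label{sec:adjoint}

Let $G$ act diagonally on $V=\g^r$. By \eqref{eq:ad}, $m(x_1,\dots,x_r)=2\sum_i[x_i,x_i^t]$. Hence $G$ is $H$-detected along $\h^r$ for every compatible subgroup $H$. For $r=1$ this observation is used in \cite[Section 4]{J} to study nilpotent orbits. For general $r$ it shows that one Cartan involution is adapted to all reductive overgroups of a subalgebra.

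\begin{thm}\label{thm:adjoint} Every subalgebra of $\g$ has a conjugate $\mathfrak l$ with the following property. Each reductive algebraic subgroup $R\subset G$ whose Lie algebra contains $\mathfrak l$ is conjugate under the centralizer $Z_G(\mathfrak l)$ to a compatible subgroup.\end{thm}

\begin{proof} After conjugating, we may assume that a basis $x=(x_1,\dots,x_r)$ of $\mathfrak l$ is a core vector in $\g^r$. Given $R$, choose $g\in G$ such that $H=gRg^{-1}$ is compatible. Then $gx\in\h^r$, so Theorem \ref{thm:main} gives $h\in H$ and $k\in K$ with $hgx=kx$. The element $z=k^{-1}hg$ centralizes $\mathfrak l$, and $zRz^{-1}=k^{-1}Hk$ is compatible.\end{proof}

\textit{Remark.} The intersection $R_0$ of all compatible subgroups whose Lie algebras contain $\mathfrak l$ is compatible, hence reductive. By the theorem, every $R$ as above contains a $Z_G(\mathfrak l)$-conjugate of $R_0$. So the minimal such $R$ are all conjugate under $Z_G(\mathfrak l)$. This consequence is known: it is a form of the generalized Jacobson--Morozov theorem of Andr\'e and Kahn \cite[Section 20]{AK} and O'Sullivan \cite{OS}. Theorem \ref{thm:main} may be viewed as an extension both of that theorem and of Kempf--Ness uniqueness to arbitrary orbits in arbitrary representations.

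\end{document}
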